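# Necessary and Sufficient Lax Conditions for Generalized Principal Chiral Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Lax pairs of 2D non-linear sigma models that depend in an arbitrary analytic way on any finite number of derivatives of the fields. For a target of dimension $n$ we prove that all but at most $2n^2$ gauge classes of irreducible non-chiral pairs can be made linear in the first derivatives. The metric may have any signature, and an antisymmetric tensor is allowed. A spectral parameter therefore forces the linear ansatz. For generalized principal chiral models this turns Sochen's algebraic conditions into a necessary and sufficient criterion for Lax pairs built from the currents. We also give a flow that generates the spectral parameter from a single solution, and a no-go theorem for simple groups of rank at least two.

## 1. Introduction

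The search for an integrable sigma model usually starts with a guess for the shape of its Lax pair. Sochen [1] took a pair linear in the currents of a generalized principal chiral model (GPCM), that is, of a Lie group with a left-invariant metric. He obtained algebraic conditions on the metric, which Hlavatý [3] solved for the anisotropic $SU(2)$ models of Cherednik [2]. The same ansatz was extended to arbitrary targets by Mohammedi [4] and to models of Poisson–Lie type by Ševera [5]. Balandin and Kashcheeva [6] found geometric restrictions on Lax representations in compact algebras. An ansatz, however, only gives sufficient conditions for integrability.

Can a model that fails these conditions have a Lax pair of another shape, non-linear in the currents or containing their derivatives?

In this paper we show that it cannot, apart from degenerate pairs of a kind that every model has. Theorem 1 reduces Lax pairs of every order to linear ones, for every analytic sigma model. Theorem 2 gives the resulting algebraic criterion for the GPCM. Theorem 3 shows that one solution of the algebraic equations, if it passes a linear test, already guarantees a spectral parameter. Theorem 4 leads to an application to simple groups.

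Zero curvature representations of unbounded order were studied by Marvan [7] and by Igonin and Manno [8]. They obtained normal forms, and classifications for particular evolution equations. We know of no such result for sigma models. We borrow from them the idea of fixing the gauge along the jet variables. We also use the characteristic vector fields of a hyperbolic system [9] and arguments in the style of differential Galois theory [10].

## 2. Equations of motion

Let $e_a$, $a=1,\dots,n$, be a frame on an analytic target, and write $\partial_\pm x=A_\pm^ae_a$. The equations of motion and the Bianchi identity combine into

$$\partial_-A_+=-\Gamma_-(A_-)A_+,\qquad \partial_+A_-=-\Gamma_+(A_+)A_- . \tag{2.1}$$

Here $\Gamma_\pm(y)$ are the matrices of the two connections with torsion. They are linear in $y$ and may depend on $x$.

The GPCM has the action $\int L(A_+,A_-)$, where $A_\pm=g^{-1}\partial_\pm g$ and $L$ is symmetric and invertible. Let $\mathfrak g$ be the complexified Lie algebra. In this case $\Gamma_+=\Gamma_-=\Gamma$ is constant:

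$$\Gamma(y)z=\tfrac12[y,z]+S(y,z),\qquad 2L(S(y,z),w)=L([w,y],z)+L(y,[w,z]). \tag{2.2}$$

The independent coordinates on the jets of solutions of (2.1) are $x$ and

$$u_k=\partial_+^{k-1}A_+,\qquad v_k=\partial_-^{k-1}A_-,\qquad k\ge1 .$$

On functions of these coordinates, $\partial_\pm$ act as commuting vector fields $D_\pm$. Applying $D_+$ repeatedly to the first equation in (2.1) gives

$$D_-u_k=-\Gamma_-(v_1)u_k+(\text{terms of degree}\ge2\text{ in }u_1,\dots,u_{k-1}). \tag{2.3}$$

The right side is linear in $v_1$ and contains no other $v_l$. It has weight $k$ if $u_j$ is given weight $j$. This statement, like all those below, has a mirror image under $+\leftrightarrow-$.

We can therefore write

$$D_+=\sum_{k\ge0}u_{k+1}^aX_{ka},\qquad D_-=\sum_{k\ge0}v_{k+1}^aY_{ka},$$

where $X_{ka}=\partial/\partial u_k^a$ and $Y_{ka}=\partial/\partial v_k^a$ for $k\ge1$, and

$$X_{0a}=e_a+\sum_{l\ge1}\frac{\partial (D_+v_l^b)}{\partial u_1^a}Y_{lb},\qquad Y_{0a}=e_a+\sum_{l\ge1}\frac{\partial (D_-u_l^b)}{\partial v_1^a}X_{lb}. \tag{2.4}$$

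The fields $X_{ka}$, $k\ge0$, are linearly independent, and their coefficients do not depend on the $u$'s. Suppressing frame indices, we have

$$[X_k,D_+]=X_{k-1},\qquad [X_k,X_l]=0\qquad(k\ge1,\ l\ge0), \tag{2.5}$$

$$[X_k,D_-]=\sum_{m\ge k}c_k^mX_m,\qquad (c_k^kX_k)_a=-\Gamma_-(v_1)^b{}_aX_{kb}\qquad(k\ge0). \tag{2.6}$$

For $k\ge1$, (2.6) follows from (2.3) with $c_k^m=\partial(D_-u_m)/\partial u_k$. These coefficients depend on the $v$'s only through $v_1$. Commuting (2.6) with $D_+$ gives the case $k=0$, together with the recursion

$$c_{k-1}^m=c_k^{m+1}-D_+c_k^m\qquad(k\ge1), \tag{2.7}$$

where $c_k^m=0$ for $m<k$.

## 3. The Lax pair formulation

We work near a fixed point of the jet space. Functions are complex valued, analytic, and depend on finitely many coordinates. Their quotients form a field $\mathcal K$.

Let $\mathfrak s$ be any complex simple Lie algebra. A *flat pair* consists of two $\mathfrak s$-valued functions $\mathcal L_\pm$ with

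$$[\mathcal D_+,\mathcal D_-]=0,\qquad \mathcal D_\pm=D_\pm+\mathcal L_\pm . \tag{3.1}$$

The operators $\mathcal D_\pm$ act on $W=\mathfrak s\otimes\mathcal K$ in the adjoint representation. We use the following terms.

- Two pairs are *equivalent* if an isomorphism $W\to W'$ of Lie algebras over $\mathcal K$ intertwines their operators. This includes gauge transformations that depend on derivatives of the fields.
- A pair is *irreducible* if no proper non-zero $\mathcal K$-subspace of $W$ is preserved by both $\mathcal D_\pm$.
- A pair is *chiral* if $\mathcal D_+$ or $\mathcal D_-$ annihilates a non-zero element of $W$.
- A *spectral Lax pair* is a family containing infinitely many inequivalent flat pairs that are irreducible and non-chiral.

For the GPCM we may also require all functions, including those in $\mathcal K$, to be independent of $g$. We then speak of pairs *built from the currents*. Section 4 applies to both settings without change.

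Chiral pairs have to be set aside because every model has them. An example is $\mathcal L_-=0$, $\mathcal L_+=y+\lambda T_{++}z$, with $T_{++}$ the stress tensor and any $y,z\in\mathfrak s$. In general the $\mathcal K$-span of $\ker\mathcal D_-$ is preserved by both operators. An irreducible chiral pair therefore has a basis in which one Lax matrix vanishes, and (3.1) only says that the entries of the other are chiral conserved densities. The usual Lax pair of the WZW model is of this type.

Irreducibility only discards the solvable part of a Lax pair. Given any matrix pair, choose the base point and the gauge so that it lies in a subalgebra of the least possible dimension. Then its projection to each simple quotient $\mathfrak s$ is irreducible. Indeed, an invariant subspace defines a map to a Grassmannian of $\mathfrak s$ whose $D_\pm$ derivatives are tangent to the adjoint orbits. The rational invariants of the variety swept out by these orbits pull back to functions killed by both $D_\pm$, hence to constants. Rational invariants separate generic orbits [11], so near a generic point the subspace can be gauged to a constant one. The pair then lies in its normalizer, which contradicts minimality.

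We call a pair *linear* if

$$\mathcal L_+=P_a(x)u_1^a,\qquad \mathcal L_-=Q_a(x)v_1^a . \tag{3.2}$$

For such a pair (3.1) is the equation of [4]:

$$e_a(Q_b)-e_b(P_a)+[P_a,Q_b]=Q\,\Gamma_+(e_a)e_b-P\,\Gamma_-(e_b)e_a . \tag{3.3}$$

Put $P=N_0+N_1$ and $Q=N_0-N_1$. For the GPCM with constant $N_\mu$ this becomes

$$\begin{aligned}[N_0y,N_0z]-[N_1y,N_1z]&=N_0[y,z],\\ [N_0y,N_1z]+[N_0z,N_1y]&=2N_1S(y,z).\end{aligned} \tag{3.4}$$

For $\mathfrak s=\mathfrak g$ these are the conditions of [1], up to factors of $i$.

**Theorem 1.** *For a sigma model with an $n$-dimensional target, the irreducible non-chiral flat pairs that cannot be gauged to the form (3.2) make up at most $2n^2$ equivalence classes. This counts all simple algebras and all orders together. In particular, a model with a spectral Lax pair has a linear one with values in the same algebra.*

## 4. The reduction to linear form

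We first attach to each flat pair a gauge covariant obstruction to linearity. We then show that a non-zero obstruction leaves only finitely many possibilities for the pair.

### 4.1 The obstruction

If $k$ exceeds the order of $\mathcal L_\pm$, then $[X_k,\mathcal D_+]=X_{k-1}$. We may therefore set $U_k=X_k$ and $V_k=Y_k$ for large $k$, and continue downwards to $U_0$ and $V_0$ by

$$U_{k-1}=[U_k,\mathcal D_+],\qquad V_{k-1}=[V_k,\mathcal D_-]. \tag{4.1}$$

Then $U_k=X_k+\alpha_k$ and $V_k=Y_k+\beta_k$, where $\alpha_k,\beta_k$ are $\mathfrak s$-valued functions. Only finitely many of them are non-zero. A gauge transformation commutes with $X_k$ and $Y_k$ for large $k$, so it simply conjugates all the $U_k$ and $V_k$.

Relation (2.6) extends to these operators:

$$[U_k,\mathcal D_-]=\sum_{m\ge k}c_k^mU_m,\qquad [V_k,\mathcal D_+]=\sum_{m\ge k}\bar c_k^mV_m, \tag{4.2}$$

where $\bar c$ is the mirror image of $c$. This is clear for large $k$. If it holds for some $k\geq 1$, then (3.1) and (2.7) give

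$$[U_{k-1},\mathcal D_-]=[[U_k,\mathcal D_-],\mathcal D_+]=\sum_m\big(c_k^mU_{m-1}-(D_+c_k^m)U_m\big)=\sum_mc_{k-1}^mU_m .$$

Next we show that

$$M_{kl}\equiv[U_k,V_l]=0\qquad(k,l\ge1). \tag{4.3}$$

For large $k$ this holds for all $l$. By (4.1), (4.2) and the Jacobi identity,

$$M_{k-1,l}=[M_{kl},\mathcal D_+]-\sum_m\bar c_l^mM_{km}-\sum_m(X_k\bar c_l^m)V_m .$$

For $l\ge1$ the coefficients $\bar c_l^m$ depend on the $u$'s only through $u_1$. The last sum thus vanishes for $k\ge2$, and (4.3) follows by descending induction.

The obstruction consists of the commutators

$$\Omega_{kl}=[U_k,U_l],\qquad\bar\Omega_{kl}=[V_k,V_l]\qquad(k,l\ge0,\ k+l\ge1). \tag{4.4}$$

By (2.5) they have no vector field part, so their components are elements of $W$. Only finitely many are non-zero.

### 4.2 Vanishing obstruction

Suppose that all $\Omega_{kl}$ and $\bar\Omega_{kl}$ vanish. By (4.3), the $U_k$ and $V_k$ with $k\ge1$ then all commute. They define a flat connection in finitely many of the variables $u,v$, with $x$ as a parameter. By the Frobenius theorem there is a gauge in which $U_k=X_k$ and $V_k=Y_k$ for all $k\ge1$.

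In this gauge (4.1) says that $X_k\mathcal L_+=0$ for $k\ge2$, and that $X_1\mathcal L_+=\alpha_0$. The equation $\Omega_{10}=0$ says that $\alpha_0$ does not depend on $u_1$. The second relation in (4.2) says that $Y_k\mathcal L_+=0$ for $k\ge1$. With the mirror statements we get

$$\mathcal L_+=P_a(x)u_1^a+B_+(x),\qquad\mathcal L_-=Q_a(x)v_1^a+B_-(x). \tag{4.5}$$

The part of (3.1) that is independent of $u_1$ reads $\mathcal D_-B_+=0$. Similarly $\mathcal D_+B_-=0$. For a non-chiral pair $B_\pm=0$, so the pair is linear.

### 4.3 Non-vanishing obstruction

By a *module* we mean a finite dimensional $\mathcal K$-space with an additive operator that obeys the Leibniz rule with respect to $D_-$. The Jordan–Hölder theorem holds for modules. One example is $(W,\mathcal D_-)$. Another is the tangent module $T=\mathcal K^n$ with the operator $D_-+\Gamma_-(v_1)$, which depends only on the model.

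**Lemma 1.** *For an irreducible pair, all composition factors of $W$ are isomorphic to a single simple module $\Sigma$.*

*Proof.* Take a simple submodule $\Sigma$ and put $W_j=\Sigma+\mathcal D_+\Sigma+\dots+\mathcal D_+^j\Sigma$. By the Leibniz rule and (3.1), $W_j$ is a submodule, and $\mathcal D_+^j$ induces a surjective $\mathcal K$-linear map of modules $\Sigma\to W_j/W_{j-1}$. The union of the $W_j$ is preserved by both operators, so it equals $W$. ∎

**Lemma 2.** *If moreover some $\Omega_{kl}\ne0$, then $\Sigma$ is a composition factor of $T\otimes T$.*

*Proof.* Choose a non-zero $\Omega_{kl}$ with $k+l$ maximal. From (4.2),

$$[\Omega_{kl},\mathcal D_-]=\sum_{m\ge k}c_k^m\Omega_{ml}+\sum_{m\ge l}c_l^m\Omega_{km}+\sum_m\big(X_kc_l^m-X_lc_k^m\big)U_m .$$

Only the last sum can have a vector field part. Since the $X_m$ are independent, its coefficients vanish. In the other two sums only the diagonal terms survive, by maximality. Write $\Omega_{ab}=[U_{ka},U_{lb}]$. Using (2.6) we obtain

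$$\mathcal D_-\Omega_{ab}=\Gamma_-(v_1)^c{}_a\,\Omega_{cb}+\Gamma_-(v_1)^c{}_b\,\Omega_{ac}.$$

Thus $e_a\otimes e_b\mapsto\Omega_{ab}$ is a non-zero map of modules $T\otimes T\to W$. Its image has $\Sigma$ as a composition factor, by Lemma 1. ∎

**Lemma 3.** *Two irreducible non-chiral pairs that have $\Omega\neq0$, $\Omega'\ne0$ and $\Sigma\cong\Sigma'$ are equivalent.*

*Proof.* The two pairs define commuting operators $\mathcal D_\pm$ on $\mathrm{Hom}_{\mathcal K}(W,W')$. Let $Z$ be the $\mathcal K$-span of the kernel of $\mathcal D_-$. It is preserved by both operators. It is non-zero, because by Lemma 1 the module $\Sigma$ is a quotient of $W$ and a submodule of $W'$.

A basis of $Z$ involves finitely many coordinates, so $Z$ is preserved by $X_k$ for large $k$. By (4.1) it is preserved by all the $U_k$, and hence by their commutators.

The Lie algebra $W\oplus W'$ acts on $\mathrm{Hom}(W,W')$. Let $H$ be the stabilizer of $Z$. We have just seen that $H$ contains the elements $(\Omega_{kl},\Omega'_{kl})$. It is preserved by $\mathcal D_\pm$, by the Leibniz rule. Irreducibility now shows that $H$ projects onto $W$ and onto $W'$. These algebras are simple, so $H$ is either all of $W\oplus W'$ or the graph of an isomorphism.

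Suppose $H=W\oplus W'$. This algebra acts irreducibly on $\mathrm{Hom}(W,W')$, so $Z$ is the whole space. Let $t$ denote transposition with respect to the Killing forms. The products $\phi^t\psi$ with $\mathcal D_-\phi=\mathcal D_-\psi=0$ are killed by $\mathcal D_-$, and they span $\mathrm{End}\,W$. An invariant projection $\mathrm{End}\,\mathfrak s\to\mathfrak s$ then gives a non-zero element of $W$ killed by $\mathcal D_-$. This is impossible for a non-chiral pair.

So $H$ is the graph of an isomorphism. Since $H$ is preserved by $\mathcal D_\pm$, this isomorphism is an equivalence. ∎

The module $T\otimes T$ has at most $n^2$ composition factors. By Lemmas 2 and 3 there are at most $n^2$ classes with $\Omega\ne0$. In the same way there are at most $n^2$ classes with $\bar\Omega\ne0$. All other classes are linear by Section 4.2. This proves Theorem 1.

Pairs with $\Omega\neq0$ do occur. On the round sphere $S^n$, $n\geq 6$, the vector $u_1$ is parallel along $\partial_-$, and $R(u_1,v_1)w$ is proportional to $u_1$ when $w\perp u_1$. The Levi-Civita connection projected on $u_1^\perp$ is therefore flat. This is the gauge field of the Pohlmeyer reduction [12]. Its $\Omega_{11}$ is the curvature of the bundle $u_1^\perp$ over the space of vectors $u_1$, which spans $so(n-1)$. No gauge makes this pair linear.

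The proof extends in two directions.

- If a potential is added to the action, $D_-u_k$ becomes affine in $v_1$, and (2.5)–(2.7) still hold. Theorem 1 is then true with (4.5) in place of (3.2).
- We may let the pair and the field $\mathcal K$ depend on the worldsheet coordinates $\sigma^\pm$. The proof again leads to (4.5), where $B_\pm$ is now flat in $\sigma^\pm$ and can be gauged away. Equation (3.1) then gives $\partial P/\partial\sigma^-=\partial Q/\partial\sigma^+=0$, together with (3.3). Differentiating (3.3) shows that $\mathcal D_-$ kills $(\partial P/\partial\sigma^+)u_1$. For a non-chiral pair, $P$ and likewise $Q$ are thus independent of $\sigma^\pm$.

## 5. The algebraic criterion

We return to the GPCM. The only property used in this section is that $\Gamma_\pm$ are constant, so a left-invariant antisymmetric tensor or Wess–Zumino term may be included.

Let $\mathcal M$ be the variety of constant solutions $P,Q:\mathfrak g\to\mathfrak s$ of (3.3). The criterion $\dim\mathcal M>0$ of [1] has to be refined. For example, when $\mathfrak s=\mathfrak g$, every automorphism $N_0$ with $N_1=0$ solves (3.4) for every $L$.

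Let $\mathfrak h_\pm$ be the Lie algebras generated by the matrices $\Gamma_\pm(y)$. Define $\mathcal M^\circ\subset\mathcal M$ by two conditions:

(i) the image of $P$ generates $\mathfrak s$, and so does the image of $Q$;

(ii) $P\neq\psi\circ\Gamma_+$ for every homomorphism $\psi:\mathfrak h_+\to\mathfrak s$, and $Q\ne\psi\circ\Gamma_-$ for every homomorphism $\psi:\mathfrak h_-\to\mathfrak s$.

Both conditions are Zariski open. For (ii), note that $Q=\psi\circ\Gamma_-$ means that the $Q_a$ obey every Lie relation obeyed by the $\Gamma_-(e_a)$.

**Theorem 2.** *A GPCM has an $\mathfrak s$-valued spectral Lax pair built from the currents and their derivatives, of any order, if and only if*

$$\dim\mathcal M^\circ>\dim\mathfrak s . \tag{5.1}$$

*Proof.* By (i), $\mathrm{Aut}\,\mathfrak s$ acts freely on $\mathcal M^\circ$. So (5.1) says that there are infinitely many orbits.

For a linear pair, $U_k=X_k$ and $V_k=Y_k$ when $k\ge1$. An equivalence intertwines these operators, so an equivalence between linear pairs is constant. Equivalence classes of linear pairs are therefore orbits in $\mathcal M$.

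*Necessity.* By Theorem 1 there are infinitely many orbits of irreducible non-chiral linear pairs. Take one, and let $\mathfrak q$ be the subalgebra generated by the image of $Q$. Flatness gives

$$\mathcal D_-(Pu_1)=D_+(Qv_1)\in\mathfrak q\otimes\mathcal K .$$

Suppose $\mathfrak q\ne\mathfrak s$. By irreducibility $Pu_1\notin\mathfrak q\otimes\mathcal K$. Then the module $W/(\mathfrak q\otimes\mathcal K)$ contains the trivial module $(\mathcal K,D_-)$. By Lemma 1 so does $W$, and the pair is chiral. This contradiction and its mirror image prove (i).

If $(P',Q)$ is a second solution with the same $Q$, then $\mathcal D_-((P-P')u_1)=0$, so $P'=P$. Up to $\mathrm{Aut}\,\mathfrak s$ there are only finitely many surjections $\mathfrak h_-\to\mathfrak s$, since each one singles out a simple factor of $\mathfrak h_-$ modulo its radical. With the mirror argument, this shows that (ii) removes only finitely many of our orbits.

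*Sufficiency.* We show that every point of $\mathcal M^\circ$ gives an irreducible non-chiral pair. An invariant subspace of $W$ is preserved by all $U_k$ and $V_k$, as in Lemma 3. Its reduced echelon basis is therefore constant. By (i) this basis spans an ideal of $\mathfrak s$, so the pair is irreducible.

Suppose that $\ker\mathcal D_-\neq0$. Then $W$ has a basis $w_i$ in this kernel. By (4.1) all $V_k$ annihilate the $w_i$. Hence the $w_i$ depend only on $u_1,\dots,u_m$ for some $m$, and

$$(Y_{0a}+\mathrm{ad}\,Q_a)w_i=0 .$$

Let $\mathfrak y$ be the Lie algebra generated by the $Y_{0a}$ acting on functions of $u_1,\dots,u_m$. The $Q_a$ are constant, so $(f(Y_0)+\mathrm{ad}\,f(Q))w_i=0$ for every Lie polynomial $f$. It follows that $Y_{0a}\mapsto Q_a$ defines a homomorphism of $\mathfrak y$ onto $\mathfrak s$.

By (2.3), taking the linear part of a vector field defines a homomorphism $\mathfrak y\to\mathfrak h_-$ with $Y_{0a}\mapsto\Gamma_-(e_a)$. Its kernel consists of fields that preserve the weight and raise the polynomial degree. This kernel is a nilpotent ideal, so its image in $\mathfrak s$ is zero. Thus $Q=\psi\circ\Gamma_-$, contrary to (ii). The same argument applies to $\mathcal D_+$. ∎

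<u>Example 1</u>: The principal chiral model on a simple group has $\Gamma=\frac12\mathrm{ad}$. The scalars $N_0=p$, $N_1=q$ solve (3.4) when $p^2-q^2=p$. Conditions (i) and (ii) exclude only the points where $p+q$ or $p-q$ equals $0$ or $\frac12$. The remaining points give infinitely many orbits.

<u>Example 2</u>: Take $SU(2)$ with $[e_1,e_2]=e_3$ cyclically and $L=\mathrm{diag}(L_1,L_2,L_3)$. The solution of [3] is $N_0=\mathrm{diag}(p_a)$, $N_1=\mathrm{diag}(q_a)$, with

$$p_3=\frac{\sqrt{\mu+L_1}\sqrt{\mu+L_2}}{\sqrt{L_1}\sqrt{L_2}},\qquad q_3=\frac{\sqrt\mu\,\sqrt{\mu+L_3}}{\sqrt{L_1}\sqrt{L_2}}$$

and cyclic permutations. The invariants $(p_a\pm q_a)^2$ vary with $\mu$. A generic $\mu$ therefore gives a point of $\mathcal M^\circ$, and (5.1) holds.

## 6. The spectral parameter

We now show that (5.1) can be established from a single point of $\mathcal M^\circ$. We use the form of (3.4) given by Ševera [5]. On $\mathfrak d=\mathfrak g\oplus\mathfrak g$ define

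$$[(y,\xi),(z,\zeta)]=([y,z],\,y\cdot\zeta-z\cdot\xi),\qquad L(y\cdot\zeta,w)=-L(\zeta,[y,w]).$$

This is the algebra $\mathfrak g\ltimes\mathfrak g^*$, with the invariant form $L(y,\zeta)+L(z,\xi)$. The subspaces $\mathfrak d_\pm=\{(y,\pm y)\}$ are orthogonal complements of each other. Put

$$\Phi(y,\xi)=N_0y+N_1\xi,\qquad F(r,s)=[\Phi r,\Phi s]-\Phi[r,s].$$

Since $[(y,y),(z,-z)]=([y,z],-2S(y,z))$, the equations (3.4) say that $F(\mathfrak d_+,\mathfrak d_-)=0$.

Let $E_A,E^A$ be dual bases of $\mathfrak d$, and consider the flow

$$\dot\Phi(r)=[\Phi E^A,F(E_A,r)]. \tag{6.1}$$

For a compact algebra this cubic expression is known as the beta function of a Kondo line defect [13]. Here we apply it to $\mathfrak d$.

Differentiating $F$ gives $\dot F(r,s)=[\Phi r,\dot\Phi s]-[\Phi s,\dot\Phi r]-\dot\Phi[r,s]$. We expand by the Jacobi identity and substitute $[\Phi r,\Phi E^A]=F(r,E^A)+\Phi[r,E^A]$. Invariance of the form gives $[r,E^A]\otimes E_A=-E^A\otimes[r,E_A]$. The result is

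$$\dot F(r,s)=2[F(r,E^A),F(E_A,s)]+[\Phi E^A,C_A],$$

where

$$C_A=[\Phi r,F(E_A,s)]+[\Phi s,F(r,E_A)]+F(E_A,[s,r])+F(s,[r,E_A])+F(r,[E_A,s]).$$

The Jacobi identities of $\mathfrak d$ and $\mathfrak s$ imply $\sum_{\rm cyc}\big([\Phi r,F(s,t)]+F(r,[s,t])\big)=0$. Hence $C_A=[\Phi E_A,F(r,s)]$, and

$$\dot F(r,s)=2[F(r,E^A),F(E_A,s)]+[\Phi E^A,[\Phi E_A,F(r,s)]]. \tag{6.2}$$

Take $r\in\mathfrak d_+$, $s\in\mathfrak d_-$ and a basis adapted to the splitting. Then $E_A$ and $E^A$ lie in the same summand, so every term of (6.2) contains a mixed component of $F$. The mixed components thus obey a homogeneous linear differential equation. If they vanish initially, they remain zero.

**Theorem 3.** *The flow (6.1) preserves the equations (3.4). If at one point of $\mathcal M^\circ$ the map $\dot\Phi$ is not of the form $[\eta,\Phi(\cdot)]$ with $\eta\in\mathfrak s$, then (5.1) holds, and the flow time is a spectral parameter.*

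The second statement holds because the trajectory stays for a while in the open set $\mathcal M^\circ$ and is not tangent to the orbit of its initial point. Some hypothesis on $\dot\Phi$ is needed: the solution $N_0=1$, $N_1=0$ exists for every $L$, and it is stationary.

In Example 1 the flow is $\dot p=2Cq^3$, $\dot q=Cq^2(2p-1)$, where $C$ is the Casimir of $L$ in the adjoint representation. Every point with $q\ne0$ moves along the spectral curve.

## 7. Simple groups

Off shell, the curvature of a linear pair is proportional to $N_1$ applied to the equations of motion. The pair encodes all of these equations exactly when $N_1$ is injective. This condition has a gauge invariant meaning for a pair of any order. Define

$$2\chi_a=\Big(U_{0a}-\sum_{l\ge1}(X_{0a}v_l^b)V_{lb}\Big)-\Big(V_{0a}-\sum_{l\ge1}(Y_{0a}u_l^b)U_{lb}\Big).$$

By (2.4) the vector fields cancel, so $\chi_a\in W$. It is gauge covariant, and equals $N_1e_a$ for a linear pair. It plays the role of Marvan's characteristic element [7]. We call a pair *faithful* if the $\chi_a$ are linearly independent.

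**Theorem 4.** *Let $\mathfrak s$ have rank at least two. Consider a model without antisymmetric tensor, with a metric of any signature, on a target of dimension $\dim\mathfrak s$. Suppose that (3.3) has one solution with $N_1(x)$ invertible. Then the metric is flat, or its complexification is locally a bi-invariant metric on the group of $\mathfrak s$. For a GPCM with $\mathfrak g=\mathfrak s$, the form $L$ is a multiple of the Killing form.*

*Proof.* We first note that an antisymmetric bilinear map $\omega:\mathfrak s\times\mathfrak s\to\mathfrak s$ with $\sum_{\rm cyc}[\omega(y,z),w]=0$ is a multiple of the bracket. It is enough to check this on the compact real form, where $\mathrm{ad}\,\omega$ is an algebraic curvature tensor. Simons' theorem [14] states that if a compact connected orthogonal group is irreducible and not transitive on the unit sphere, then every curvature tensor with values in its Lie algebra is invariant. This applies to the adjoint group in rank at least two. By the pair symmetry of curvature tensors, $\omega$ factors through the bracket, and Schur's lemma gives the claim.

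Now regard $N_0$ as a connection on the target and $N_1$ as a one-form. Let $\omega(y,z)=(\nabla_yN_1)z+[N_0y,N_1z]$. Equation (3.3) says that $\omega$ is antisymmetric and that the curvature of $N_0$ is $[N_1y,N_1z]$. The Bianchi identity for $N_0$ becomes $\sum_{\rm cyc}[\omega(y,z),N_1w]=0$. Hence $\omega(y,z)=c\,[N_1y,N_1z]$ for some function $c$.

This means that $N_1$ identifies the Levi-Civita connection with the connection $N_0-cN_1$ on the adjoint bundle. The curvature of the latter is

$$(1-c^2)[N_1y,N_1z]-dc(y)N_1z+dc(z)N_1y .$$

Being a Riemann tensor, it satisfies the cyclic identity, so it too is a multiple of $[N_1y,N_1z]$. For each $y\neq0$ there is an independent $z$ with $[N_1y,N_1z]=0$, because the rank is at least two. Therefore $dc=0$.

After identifying the tangent space with $\mathfrak s$, we have $R(y,z)w=(1-c^2)[[y,z],w]$, and this tensor is parallel. If $c^2=1$ the metric is flat. Otherwise the skew maps $R(y,z)$ span $\mathrm{ad}\,\mathfrak s$, so the metric is an invariant form on $\mathfrak s$. A metric with parallel curvature is locally determined by its value and its curvature at one point. This proves the first statement.

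Consider finally a GPCM with $\mathfrak g=\mathfrak s$. If the metric were flat, $\Gamma$ would be a representation of $\mathfrak g$ with the identity map as a cocycle. Whitehead's lemma would give a vector $\xi$ with $y=\Gamma(y)\xi$ for all $y$. Since $\Gamma(y)$ is skew, $L(y,\xi)=0$ for all $y$. Then $\xi=0$, which is absurd.

So the complexified algebra of local Killing fields is $\mathfrak s\oplus\mathfrak s$, with the diagonal as isotropy. The right-invariant fields define a homomorphism $(\phi_1,\phi_2):\mathfrak g\to\mathfrak s\oplus\mathfrak s$. They span the tangent space, so $\phi_1-\phi_2$ is invertible. Each $\phi_i$ is zero or an automorphism. Every automorphism of a simple complex Lie algebra fixes a non-zero vector [15], so exactly one $\phi_i$ vanishes. The corresponding summand commutes with the right-invariant fields, and hence consists of the left-invariant ones. These are thus Killing fields, and $L$ is ad-invariant. ∎

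Theorems 1 and 4 together give a no-go statement that uses no ansatz. *If $\mathfrak g$ is simple of rank at least two, a GPCM has a faithful $\mathfrak g$-valued spectral Lax pair if and only if it is the principal chiral model.* The pair may have any order and may depend explicitly on $g$, and $L$ may have any signature. Example 2 shows that the condition on the rank cannot be dropped.

## 8. Conclusion

Our main result is that the linear ansatz for a Lax pair loses no sigma model with a spectral parameter. A pair that cannot be made linear is tied to the connection of the target by Lemma 2, and it is then rigid by Lemma 3. For the GPCM, the existence of a spectral Lax pair of any order built from the currents is equivalent to the algebraic condition (5.1).

The results are local and analytic. They concern the simple quotients of finite dimensional Lax algebras, and they do not cover non-local Lax pairs or the involution of the conserved charges. For pairs that depend explicitly on $g$, Theorem 1 leads to the differential equation (3.3). We have not shown in general that its solutions can be made constant, and it would be useful to know when they can. It would also be interesting to list the exceptional classes, and to decide whether all of them come from reductions of Pohlmeyer type.
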